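\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\X}{\overline X}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\left\langle{#1}\right\rangle}
\newcommand{\DM}{\operatorname{DM}_{\operatorname{gm}}}

\title[Torsion and compactified Deligne--Lusztig varieties]{On the torsion in the cohomology of compactified Deligne--Lusztig varieties}
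\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a finite field $\F_q$ of characteristic $p$, and let $\ell\neq p$ be a prime. We show that the torsion in the $\Z_\ell$-cohomology of every smooth compactified Deligne--Lusztig variety of $G$ is killed by $|G(\F_q)|$. There is no torsion if $G=\on{GL}_n$, or if $G$ is a unitary, symplectic or odd orthogonal group and $\ell$ is a linear prime. For $\on{GL}_n$, the Chow motives of these varieties with $\Z[1/p]$-coefficients are sums of Tate motives.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic closure of $\F_p$, let $G$ be a connected reductive $k$-group, and let $F$ be the Frobenius endomorphism of an $\F_q$-structure on $G$. Let $\B$ be the flag variety and $W$ the Weyl group of $G$, and write $O(w)\subseteq\B\times\B$ for the $G$-orbit indexed by $w\in W$. P. Deligne and G. Lusztig \cite{DL} constructed representations of the finite group $G^F$ in the cohomology of the varieties
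\[X(w):=\{b\in\B : (b,Fb)\in O(w)\}.\]
For a word $\bw=(s_1,\dots,s_r)$ in the simple reflections, set
\[\X(\bw):=\{(b_0,\dots,b_r)\in\B^{r+1} : (b_{i-1},b_i)\in O(s_i)\cup O(1)\text{ for all $i$},\ b_r=Fb_0\}.\]
This is a smooth projective variety of pure dimension $r$ with an action of $G^F$. If $\bw$ is a reduced word for $w$, it is a compactification of $X(w)$; see \cite[Lemma 9.11]{DL} and \cite[\S 2.3]{DMR}. We do not assume that words are reduced.

Let $\ell\neq p$ be a prime. To use these varieties in modular representation theory, one has to control the torsion in their $\Z_\ell$-cohomology. This has been done for special elements $w$. O. Dudas and R. Rouquier studied Coxeter elements \cite{DudasCoxeter,DR}, and P. Ghazizadeh treated a family of varieties for $\on{GL}_n$ \cite{Ghazizadeh}. In the last chapter of \cite{DudasLectures}, Dudas asks whether torsion-freeness extends from Coxeter elements to other $w$. In this paper we consider the problem for the compactifications. By a theorem of O. Gabber \cite{Gabber}, a given $\X(\bw)$ has $\ell$-torsion for only finitely many $\ell$. That theorem does not identify these primes, and it allows them to depend on $\bw$.

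Our first result bounds the torsion independently of $\bw$, for all $G$ and all $\ell\neq p$. We write $\cO$ for the ring of integers of a sufficiently large finite extension of $\Q_\ell$.

\begin{thm}\label{exponent}
Let $\bw$ be a word, and let $\ell\neq p$ be a prime.
\begin{enumerate}[label=(\alph*)]
\item The torsion subgroup of $H^*(\X(\bw),\Z_\ell)$ is killed by $|G^F|$. In particular, it is zero if $\ell$ does not divide $|G^F|$.
\item Let $\beta\in\cO[G^F]$ be a block idempotent with defect group $D$. Then the torsion submodule of $\beta H^*(\X(\bw),\cO)$ is killed by $|D|$.
\end{enumerate}
\end{thm}

The primes that matter most in modular representation theory are those dividing $|G^F|$. For the general linear group we settle the problem at all of them.

\begin{thm}\label{linear}
Let $G=\on{GL}_n$ with its split $\F_q$-structure, and let $\bw$ be a word. The Chow motive of $\X(\bw)$ with $\Z[1/p]$-coefficients is a finite direct sum of powers of the Lefschetz motive. Hence, for every $\ell\neq p$, the group $H^*(\X(\bw),\Z_\ell)$ is torsion-free and vanishes in odd degrees, and the cycle maps
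\[\on{CH}^i(\X(\bw))\otimes\Z_\ell\to H^{2i}(\X(\bw),\Z_\ell(i))\]
are isomorphisms.
\end{thm}

With $\overline{\Q}_\ell$-coefficients, the vanishing in odd degrees and the bijectivity of the cycle maps are due to S. Orlik \cite{Orlik}.

For other groups, we reduce the problem to cuspidal representations. An adjoint group with a Frobenius endomorphism is a product of $F$-simple groups, that is, groups whose simple factors are permuted transitively by $F$. We say that an $F$-simple adjoint group with $m$ simple factors is \emph{of linear type} if these factors are of type $A$ and $F^m$ acts trivially on the Dynkin diagram.

\begin{thm}\label{criterion}
Let $\ell\neq p$ be a prime. Assume the following for every $F$-stable standard Levi subgroup $L\subseteq G$ and every $F$-simple factor $H$ of $L_{\on{ad}}$ which is not of linear type: every cuspidal simple $\overline{\F}_\ell[H^F]$-module lying in a unipotent block is projective. Then $H^*(\X(\bw),\Z_\ell)$ is torsion-free for every word $\bw$.
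\end{thm}

The hypothesis is known to hold for classical groups at the so-called linear primes. This gives the following statement, in which $\ell$ may be small compared to $n$.

\begin{cor}\label{classical}
Let $\ell\neq p$ be an odd prime. Then $H^*(\X(\bw),\Z_\ell)$ is torsion-free for every word $\bw$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $G^F=\on{GU}_n(q)$, and the order of $-q$ modulo $\ell$ is even;
\item $G^F=\on{Sp}_{2n}(q)$, or $G^F=\on{SO}_{2n+1}(q)$ with $q$ odd, and the order of $q$ modulo $\ell$ is odd.
\end{enumerate}
\end{cor}

These results carry over to smooth closed Deligne--Lusztig varieties in partial flag varieties; see Corollary \ref{parabolic}. We do not decide whether torsion occurs at the divisors $\ell$ of $|G^F|$ for which the hypothesis of Theorem \ref{criterion} fails. At those primes we only have the bound of Theorem \ref{exponent}. We also make no claim about torsion in the cohomology of the open varieties $X(w)$.

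The varieties $\X(\bw)$ and their quotients can be cut into simple pieces, but the resulting long exact sequences in cohomology do not control torsion. We therefore cut and paste in Voevodsky's category of motives, and we return to Chow motives by means of M. Bondarko's weight structures. The geometry behind Theorem \ref{exponent} is a form of Lusztig's analysis of $(X(v)\times X(w))/G^F$ in \cite[Chapter 3]{LusztigCBMS}. It shows that the norm of the diagonal action of $G^F$ on $\X(\bw)\times\X(\bw)$ factors through a mixed Tate motive. By a weight argument the norm then factors through a pure Tate motive, and so it kills all torsion classes.

Sections \ref{sec-prelim} and \ref{sec-weights} collect what we need on motives, galleries and weight structures. In Section \ref{sec-DL} we study the motives of Deligne--Lusztig varieties and their behavior under Harish-Chandra restriction. Theorems \ref{exponent}, \ref{linear} and \ref{criterion} are proved in Sections \ref{sec-exponent}, \ref{sec-linear} and \ref{sec-criterion}, respectively.

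\subsection*{Notation}
A variety is a separated $k$-scheme of finite type. A stratification is a finite partition into locally closed subvarieties which can be ordered so that the union of every initial segment is closed. An affine bundle is a Zariski-locally trivial fibration whose fiber is an affine space. Cohomology means \'etale cohomology, and we usually omit Tate twists from its coefficients.

We fix an $F$-stable Borel subgroup $B\subseteq G$ and an $F$-stable maximal torus of $B$. We identify $\B$ with $G/B$, and we denote its base point by $o$. The length function of $W$ is denoted by $l$. The orbit $O(w)$ contains $(o,wo)$, whose stabilizer $H_w:=B\cap wBw^{-1}$ is smooth, connected and solvable. For a reductive group $L$ other than $G$ we write $\B_L$, $W_L$, $X_L(v)$ and $\X_L(\bv)$.

We denote by $K$ and $\kappa$ the fraction field and the residue field of $\cO$. We assume that they are splitting fields for all the finite groups that occur.

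\section{Preliminaries}\label{sec-prelim}

\subsection{Motives with compact support}
Let $R$ be $\Z[1/p]$ or $\cO$, and let $\DM(k;R)$ be Voevodsky's category of geometric motives over $k$ with coefficients in $R$. It is an idempotent complete rigid tensor triangulated category. We set $N\{j\}:=N(j)[2j]$. The category of Chow motives is a full subcategory, which generates $\DM(k;R)$ as a thick subcategory, and
\begin{equation}\label{negative}
\on{Hom}(N,N'[i])=0\quad\text{for all Chow motives $N,N'$ and all $i>0$;}
\end{equation}
see \cite{BondarkoRes}.

Every variety $X$ has a motive with compact support $M^c(X)\in\DM(k;R)$, which is covariant for proper morphisms. We will use the following standard properties; see \cite[Chapter 5]{Kelly} and \cite{CD}, and \cite{EK} for (M3).
\begin{enumerate}[label=(M\arabic*)]
\item If $Z\subseteq X$ is closed, there is a distinguished triangle
\[M^c(Z)\to M^c(X)\to M^c(X\setminus Z)\to M^c(Z)[1].\]
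\item We have $M^c(X\times Y)\cong M^c(X)\otimes M^c(Y)$. If $Y\to X$ is an affine bundle of relative dimension $d$, pullback gives an isomorphism $M^c(X)\{d\}\cong M^c(Y)$.
\item A universal homeomorphism induces an isomorphism on $M^c$.
\item If $Y\to X$ is a torsor under a finite group $\Delta$ whose order is invertible in $R$, then $M^c(X)$ is the image of the projector $|\Delta|^{-1}\sum_{\delta\in\Delta}\delta$ on $M^c(Y)$.
\item If $X$ is smooth of pure dimension $d$, its motive $M(X)$ is isomorphic to $M^c(X)^\vee\{d\}$. If $X$ is smooth and projective, then $M(X)=M^c(X)$ is the Chow motive of $X$.
\end{enumerate}
All the maps in this list commute with automorphisms of the data.

If $\cC$ is a collection of objects of $\DM(k;R)$, we denote by $\ang{\cC}$ the smallest thick subcategory containing $N\{j\}$ for all $N\in\cC$ and $j\in\Z$. The objects of $\ang{R}$ are called \emph{mixed Tate}, and we say that a variety $X$ is mixed Tate if $M^c(X)$ is. Note that $\ang{\cC}$ is stable under tensor product with mixed Tate motives, and that the dual of a mixed Tate motive is mixed Tate.

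Let a finite group $\Delta$ act on $X$, and let $e\in R[\Delta]$ be an idempotent. We write $eM^c(X)$ for the image of $e$. A direct summand of a distinguished triangle is distinguished \cite[Proposition 1.2.3]{Neeman}, so we may apply $e$ to the triangle in (M1) whenever $Z$ is $\Delta$-stable. In particular, if $X$ is stratified by $\Delta$-stable subvarieties $X_i$, then $eM^c(X)\in\ang{eM^c(X_i):i}$.

\begin{lemma}\label{torsor}
Let $H$ be a smooth connected solvable linear $k$-group, and let $Y\to X$ be an $H$-torsor. Suppose that a finite group $\Delta$ acts on $Y$, commuting with $H$. Then $\ang{eM^c(Y)}=\ang{eM^c(X)}$ for every idempotent $e\in R[\Delta]$.
\end{lemma}

\begin{proof}
The group $H$ is an iterated extension of copies of $\G_{\on a}$ and $\G_{\on m}$. Hence $Y\to X$ is a $\Delta$-equivariant tower of torsors under these two groups, and we may assume that $H$ is one of them. If $H=\G_{\on a}$, we apply (M2).

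Let $H=\G_{\on m}$, and set $N:=eM^c(X)$. The variety $Y$ is the complement of the zero section in a $\Delta$-equivariant line bundle on $X$. By (M1) and (M2), $eM^c(Y)$ is the cone of a morphism $c:N\to N\{1\}$, so it belongs to $\ang{N}$.

For the other inclusion, we claim that for all $A,A'\in\DM(k;R)$ and all $i\in\Z$ we have $\on{Hom}(A,A'\{n\}[i])=0$ for $n\gg0$. This property is stable under shifts, cones and direct summands in each variable. It holds for Chow motives, because the higher Chow group $\on{CH}^j(Z,m)$ vanishes when $j>\dim Z+m$. This proves the claim. Thus the $n$-fold composite $c^n:N\to N\{n\}$ is zero for some $n$, and $N\{n\}$ is a direct summand of its cone. By the octahedral axiom, that cone is an iterated extension of twists of the cone of $c$. Therefore $N\in\ang{eM^c(Y)}$.
\end{proof}

\subsection{Galleries}
Let $w_1,\dots,w_r\in W$. A \emph{gallery of type $(w_1,\dots,w_r)$} is a sequence $(b_0,\dots,b_r)$ of points of $\B$ such that $(b_{i-1},b_i)\in O(w_i)$ for all $i$. If $\bw=(s_1,\dots,s_r)$ is a word, a \emph{weak gallery of type $\bw$} is a gallery of type $(a_1,\dots,a_r)$ for some $a_i\in\{1,s_i\}$. Any variety of weak galleries is stratified by the value of $(a_1,\dots,a_r)$.

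For $z\in W$, let $C_z(w_1,\dots,w_r)$ be the variety of galleries of type $(w_1,\dots,w_r)$ with $b_0=o$ and $b_r=zo$. Recall that there is a product of root subgroups $U_z\subseteq B$, isomorphic to $\A^{l(z)}$, such that $u\mapsto uzo$ is an isomorphism from $U_z$ onto the Schubert cell $Bzo$. The next lemma is a weak form of V. Deodhar's decomposition \cite{Deodhar}.

\begin{lemma}\label{gallery}
The varieties $C_z(w_1,\dots,w_r)$ are mixed Tate.
\end{lemma}

\begin{proof}
If $l(vv')=l(v)+l(v')$, then $O(v)\times_{\B}O(v')\cong O(vv')$. We may therefore assume that each $w_i=s_i$ is a simple reflection. We argue by induction on $r$. If $r=0$, the variety is empty or a point.

Let $r>0$, and consider the morphism $b_{r-1}$ to the affine line
\[A:=\{b\in\B:(b,zo)\in O(s_r)\}.\]
If $l(zs_r)>l(z)$, then $A\subseteq Bzs_ro$. Otherwise, one point of $A$ lies in $Bzs_ro$, and its complement lies in $Bzo$. Thus $A$ is stratified by pieces $A'$, each of which is isomorphic to $\A^0$, $\A^1$ or $\G_{\on m}$ and is contained in a single cell $Bz'o$. Translating galleries by elements of $U_{z'}$, we identify the preimage of $A'$ with $A'\times C_{z'}(s_1,\dots,s_{r-1})$. This is mixed Tate by induction.
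\end{proof}

\section{Preliminaries on weight structures}\label{sec-weights}

We use the cohomological convention of \cite{BondarkoWeights}. A \emph{weight structure} on a triangulated category $\cD$ is a pair of additive subcategories $\cD^{\leq0}$ and $\cD^{\geq0}$, closed under direct summands, such that:
\begin{enumerate}[label=(\roman*)]
\item $\cD^{\leq0}[1]\subseteq\cD^{\leq0}$ and $\cD^{\geq0}[-1]\subseteq\cD^{\geq0}$;
\item $\on{Hom}(\cD^{\geq0},\cD^{\leq0}[1])=0$;
\item every $Q\in\cD$ fits into a distinguished triangle $Q'\to Q\to Q''\to Q'[1]$ with $Q'\in\cD^{\geq0}[-1]$ and $Q''\in\cD^{\leq0}$.
\end{enumerate}
Its \emph{heart} is $\cD^{\leq0}\cap\cD^{\geq0}$.

\begin{prop}[Bondarko, Bondarko--Sosnilo]\label{existence}
Let $\mathcal A$ be a full additive subcategory of $\cD$ which generates $\cD$ as a thick subcategory, and suppose that $\on{Hom}(\mathcal A,\mathcal A[i])=0$ for all $i>0$. Let $\cD^{\leq0}$ and $\cD^{\geq0}$ be the closures of $\bigcup_{i\geq0}\mathcal A[i]$ and $\bigcup_{i\leq0}\mathcal A[i]$, respectively, under extensions and direct summands. These form a weight structure on $\cD$, whose heart consists of the direct summands of objects of $\mathcal A$.
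\end{prop}

\begin{proof}
See \cite[Corollary 2.1.2]{BS}.
\end{proof}

F. Scavia applied Proposition \ref{existence} to pure Tate motives in \cite[\S 6]{Scavia}, in order to deduce the vanishing of certain torsion invariants from the mixed Tate property. We need the following consequence of the same construction, for morphisms and for an arbitrary collection of Chow motives. For Tate motives, part (b) can also be found in \cite[\S 7]{Totaro}.

\begin{prop}\label{factor}
Let $\cC$ be a collection of Chow motives, and let $\mathcal A$ be the category of finite direct sums of motives $N\{j\}$, where $N\in\cC$ and $j\in\Z$.
\begin{enumerate}[label=(\alph*)]
\item If a morphism $M\to M'$ of Chow motives factors through an object of $\ang{\cC}$, then it factors through an object of $\mathcal A$.
\item A Chow motive which belongs to $\ang{\cC}$ is a direct summand of an object of $\mathcal A$.
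\end{enumerate}
\end{prop}

\begin{proof}
(a) By (\ref{negative}), Proposition \ref{existence} applies to $\mathcal A\subseteq\cD:=\ang{\cC}$. The description of the weight structure and (\ref{negative}) also give
\begin{equation}\label{orthogonal}
\on{Hom}(M,\cD^{\leq0}[1])=0,\qquad\on{Hom}(\cD^{\geq0}[-1],M')=0.
\end{equation}
Write the given morphism as $M\to Q\to M'$, with $Q\in\cD$. By (iii) applied to $Q[-1]$, there is a morphism $Q_1\to Q$ with $Q_1\in\cD^{\geq0}$ and with cone in $\cD^{\leq0}[1]$. By (\ref{orthogonal}), $M\to Q$ lifts to $Q_1$. We may thus assume that $Q\in\cD^{\geq0}$.

Now choose a triangle for $Q$ as in (iii). By (\ref{orthogonal}), $Q\to M'$ factors through $Q''\in\cD^{\leq0}$. Since $Q$ and $Q'[1]$ belong to $\cD^{\geq0}$, so does $Q''$. Hence $Q''$ lies in the heart, and it is a direct summand of an object of $\mathcal A$.

(b) Apply (a) to the identity morphism.
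\end{proof}

We let correspondences act covariantly on the total cohomology $H^*(X,\cO)$ of smooth projective varieties. This defines an additive functor $H^*$ from Chow motives with $\cO$-coefficients to finitely generated $\cO$-modules. It satisfies $H^*(N\{j\})\cong H^*(N)$ and $H^*(eM(X))=eH^*(X,\cO)$.

\section{The motives of Deligne--Lusztig varieties}\label{sec-DL}

\subsection{Pullback along the graph of Frobenius}
Let $Z$ be a $G$-variety with an equivariant morphism to $\B\times\B$. We denote by $Z_z$ its fiber over $(o,zo)$, and by $Z_F$ its pullback along $(\on{id},F):\B\to\B\times\B$. The group $G^F$ acts on $Z_F$.

\begin{lemma}\label{pullback}
Assume that $Z_z$ is mixed Tate for every $z\in W$. Then, for every idempotent $e\in R[G^F]$, we have
\[eM^c(Z_F)\in\ang{eM^c(X(z)):Z_z\neq\emptyset}.\]
\end{lemma}

\begin{proof}
The $X(z)$ form a $G^F$-stable stratification of $\B$. It is therefore enough to consider the part $Z'$ of $Z_F$ lying over a single $X(z)$. Let $\widetilde X\to X(z)$ be the pullback of the $H_z$-torsor $G\to O(z)$. The group $G^F$ acts on $\widetilde X\subseteq G$ by left multiplication. The morphism $\widetilde X\times Z_z\to Z'$ given by $(g,\zeta)\mapsto g\zeta$ is an $H_z$-torsor. It is equivariant for the action of $G^F$ on the first factor. Using Lemma \ref{torsor} twice, we obtain
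\[\ang{eM^c(Z')}=\ang{eM^c(\widetilde X)\otimes M^c(Z_z)}\subseteq\ang{eM^c(\widetilde X)}=\ang{eM^c(X(z))}.\qedhere\]
\end{proof}

\begin{lemma}\label{generate}
For every idempotent $e\in R[G^F]$ we have
\[\ang{eM^c(X(w)):w\in W}=\ang{eM(\X(\bw)):\text{$\bw$ a word}}.\]
\end{lemma}

\begin{proof}
Let $Z$ be the variety of all weak galleries of type $\bw$, mapping to $\B\times\B$ by $(b_0,b_r)$. Then $Z_F=\X(\bw)$, and the fibers $Z_z$ are mixed Tate by Lemma \ref{gallery}. Lemma \ref{pullback} gives the inclusion $\supseteq$.

Conversely, let $\bw$ be a reduced word for $w$. Then $Z\to\B\times\B$ is an isomorphism over $O(w)$. The rest of $Z$ is closed, and it lies over orbits $O(z)$ with $l(z)<l(w)$. By (M1) and Lemma \ref{pullback}, $eM^c(X(w))$ belongs to the subcategory generated by $eM(\X(\bw))$ and the $eM^c(X(z))$ with $l(z)<l(w)$. We conclude by induction on $l(w)$.
\end{proof}

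\subsection{Harish-Chandra restriction}
Let $P\supseteq B$ be an $F$-stable parabolic subgroup, with unipotent radical $U$ and standard Levi subgroup $L$. As $U^F$ is a $p$-group, we have the idempotent
\[\varepsilon:=|U^F|^{-1}\sum_{u\in U^F}u\in R[P^F],\]
which commutes with $L^F$. Quotients of Deligne--Lusztig varieties by $U^F$ were studied by Dudas in \cite{DudasQuotient}, using the decomposition into $P$-orbits that appears in the next proof.

\begin{prop}\label{restriction}
For every $w\in W$ and every idempotent $e\in R[L^F]$, we have
\[e\varepsilon M^c(X(w))\in\ang{eM^c(X_L(v)):v\in W_L}.\]
\end{prop}

\begin{proof}
The $P$-orbits in $\B$ are the $\B_x:=Pxo$, where $x$ has minimal length in $W_Lx$. They induce a $P^F$-stable stratification of $X(w)$. We may therefore fix $x$ and replace $X(w)$ by $X_x:=X(w)\cap\B_x$.

Set $B_L:=B\cap L$ and $y:=F(x)$. The stabilizer of $xo$ in $P$ is $B_L\cdot(U\cap xBx^{-1})$. Hence there is a $P$-equivariant morphism $\pi_x:\B_x\to\B_L=L/B_L$, whose fibers are the $U$-orbits. We have $\pi_y\circ F=F\circ\pi_x$. Since $U$ and $U\cap xBx^{-1}$ are products of root subgroups, the orbit $Uxo$ is an affine space, and $U\to Uxo$ is a trivial affine bundle. The same holds for $y$.

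We first remove $\varepsilon$. Let
\[E:=\{(u,b)\in U\times\B_x:(b,uFb)\in O(w)\},\]
with the action $\lambda(u,b)=(\lambda u\lambda^{-1},\lambda b)$ of $L^F$. Let $P^F$ act on $U\times X_x$ by
\[h\lambda\cdot(g,b)=(h\lambda g\lambda^{-1},h\lambda b)\qquad(h\in U^F,\ \lambda\in L^F).\]
The morphism
\[U\times X_x\to E,\qquad(g,b)\mapsto(g^{-1}F(g),g^{-1}b)\]
is a base change of the Lang map of $U$. It is thus a $U^F$-torsor, and it is $L^F$-equivariant. The projection $U\times X_x\to X_x$ is a $P^F$-equivariant affine bundle. By (M2) and (M4),
\begin{equation}\label{step1}
eM^c(E)\cong e\varepsilon M^c(X_x)\{\dim U\}.
\end{equation}

Next, consider the $L$-variety $Z:=(\B_x\times\B_y)\cap O(w)$, which maps to $\B_L\times\B_L$ by $\pi_x\times\pi_y$. Let $Z_F$ be its pullback along the graph of the Frobenius of $\B_L$. The morphism
\[U\times\B_y\to\B_y\times_{\B_L}\B_y,\qquad(u,c)\mapsto(c,uc)\]
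is an affine bundle, as one sees using local sections of $L\to\B_L$ and a section of $U\to Uyo$. Its pullback along the map $(b,c)\mapsto(Fb,c)$ from $Z_F$ is the $L^F$-equivariant morphism $E\to Z_F$, $(u,b)\mapsto(b,uFb)$. By (M2) and (\ref{step1}), $e\varepsilon M^c(X_x)$ is a twist of $eM^c(Z_F)$.

By Lemma \ref{pullback} for the group $L$, it remains to show that the fiber
\[Z_v=(Uxo\times Uvyo)\cap O(w)\]
is mixed Tate for every $v\in W_L$. Using a section of $U\to Uxo$, we find that $Z_v\cong Uxo\times V$, where
\[V:=\{c\in Uvyo:(xo,c)\in O(w)\}.\]
The cell $Bvyo$ is the preimage under $\pi_y$ of the Schubert cell of $v$ in $\B_L$, and $U_v\subseteq B_L$ fixes $xo$. Therefore the action of $U_v$ gives an isomorphism
\[U_v\times V\cong\{c\in Bvyo:(xo,c)\in O(w)\}=C_x(vy,w^{-1}).\]
By Lemma \ref{gallery} and (M2), $V$ is mixed Tate, and hence so is $Z_v$.
\end{proof}

\section{Proof of Theorem \ref{exponent}}\label{sec-exponent}

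In this section $R=\cO$. We fix a word $\bw=(s_1,\dots,s_r)$, and we set $Y:=\X(\bw)\times\X(\bw)$. The group $G^F$ acts diagonally on $Y$.

\begin{prop}\label{norm}
The endomorphism $\nu:=\sum_{\gamma\in G^F}\gamma$ of $M(Y)$ factors through a finite direct sum of motives $\cO\{j\}$.
\end{prop}

\begin{proof}
Let $E$ be the variety of triples $(g,\mathbf b,\mathbf b')$, where $g\in G$, and $\mathbf b=(b_i)$ and $\mathbf b'=(b_i')$ are weak galleries of type $\bw$ such that
\[b_r=gFb_0,\qquad b_r'=gFb_0'.\]
The morphism
\[f:G\times Y\to E,\qquad(h,\mathbf b,\mathbf b')\mapsto(h^{-1}F(h),h^{-1}\mathbf b,h^{-1}\mathbf b')\]
is a base change of the Lang map of $G$. It is therefore a torsor for the diagonal action of $G^F$ on $G\times Y$. In particular, $E$ is smooth and of pure dimension.

We claim that $E$ is mixed Tate. The morphism $(b_0,b_0'):E\to\B\times\B$ is equivariant for the action
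\[h\cdot(g,\mathbf b,\mathbf b')=(hgF(h)^{-1},h\mathbf b,h\mathbf b')\]
of $G$ on $E$. For $x,z\in W$, choose a representative $\dot z$ of $z$, and let $\Sigma_{z,x}$ be the set of pairs in $O(x)$ whose first entry lies in $Bzo$. The $\Sigma_{z,x}$ stratify $\B\times\B$, and $(u,u')\mapsto u\dot zu'\cdot(o,xo)$ is an isomorphism $U_z\times U_x\to\Sigma_{z,x}$. Hence the preimage of $\Sigma_{z,x}$ in $E$ is isomorphic to $U_z\times U_x\times E_x$, where $E_x$ is the fiber over $(o,xo)$.

Let $C$ be the variety of pairs $(\mathbf b,\mathbf b')$ of weak galleries of type $\bw$ such that $b_0=o$, $b_0'=xo$ and $(b_r,b_r')\in O(F(x))$. On $E_x$, the condition on $g$ reads $g\cdot(o,F(x)o)=(b_r,b_r')$. Thus $E_x\to C$ is a pullback of the $H_{F(x)}$-torsor $G\to O(F(x))$. Following $\mathbf b$ by the reverse of $\mathbf b'$, we see that $C$ is stratified by the varieties
\[C_x(a_1,\dots,a_r,F(x),a_r',\dots,a_1'),\qquad a_i,a_i'\in\{1,s_i\}.\]
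By Lemmas \ref{gallery} and \ref{torsor}, $E_x$ is mixed Tate. The claim follows, and by (M5) the motive $M(E)$ is mixed Tate too.

The transpose of the graph of $f$ is a finite correspondence $f^t$ from $E$ to $G\times Y$, and $f^t\circ f=\sum_{\gamma\in G^F}\gamma$. Let $\iota:Y\to G\times Y$ be the inclusion of $\{1\}\times Y$, and let $\pi:G\times Y\to Y$ be the projection. Since $\pi$ is $G^F$-equivariant and $\pi\circ\iota=\on{id}$, the composite
\[M(Y)\xrightarrow{\iota}M(G\times Y)\xrightarrow{f}M(E)\xrightarrow{f^t}M(G\times Y)\xrightarrow{\pi}M(Y)\]
equals $\nu$. We conclude by Proposition \ref{factor}(a), with $\cC=\{\cO\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
By Proposition \ref{norm}, the action of $\nu$ on $H^*(Y,\cO)$ factors through a free $\cO$-module. Hence $\nu$ kills every torsion class.

Let $\cT^i$ be the torsion submodule of $H^i(\X(\bw),\cO)$. Fix $i$, and set $j:=2r+1-i$. Poincar\'e duality gives a perfect $G^F$-invariant pairing
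\[(-,-):\cT^i\times\cT^j\to K/\cO.\]
As an $\cO$-module, $\cT^i$ is a direct summand of $H^i(\X(\bw),\cO)$, and similarly for $\cT^j$. By the K\"unneth formula, the external product therefore embeds $\cT^i\otimes_{\cO}\cT^j$ equivariantly in the torsion of $H^{i+j}(Y,\cO)$. It follows that, for all $\xi\in\cT^i$ and $\eta\in\cT^j$,
\[\sum_{\gamma\in G^F}\gamma\xi\otimes\gamma\eta=0\quad\text{in }\cT^i\otimes_{\cO}\cT^j.\]
Let $a\in\cO[G^F]$, and apply the linear map $\xi'\otimes\eta'\mapsto(a\xi',\eta')$ to this relation. We get
\[\Big(\sum_{\gamma\in G^F}\gamma^{-1}a\gamma\,\xi,\ \eta\Big)=0.\]
Since the pairing is perfect, the element $\on{Tr}(a):=\sum_{\gamma}\gamma^{-1}a\gamma$ kills $\cT^i$.

(a) We have $\on{Tr}(1)=|G^F|$, and $H^*(\X(\bw),\cO)=H^*(\X(\bw),\Z_\ell)\otimes_{\Z_\ell}\cO$.

(b) By the definition of a defect group, there is an element $a\in\cO[G^F]$, fixed under conjugation by $D$, such that $\beta=\sum_{\gamma\in D\backslash G^F}\gamma^{-1}a\gamma$. Then $\on{Tr}(a)=|D|\beta$.
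\end{proof}

\section{Proof of Theorem \ref{linear}}\label{sec-linear}

In this section $R=\Z[1/p]$. The proof of the next proposition follows the reduction method of \cite[Theorem 1.6]{DL}. A reduction to Coxeter elements is also the basis of \cite{Orlik}.

\begin{prop}\label{GLtate}
Let $G=\on{GL}_n$ with its split $\F_q$-structure. Then $X(w)$ is mixed Tate for every $w\in W$.
\end{prop}

\begin{proof}
Here $F$ acts trivially on $W$. For $v,v'\in W$, let $X(v,v')$ be the variety of galleries $(b_0,b_1,b_2)$ of type $(v,v')$ with $b_2=Fb_0$. If $l(vv')=l(v)+l(v')$, then $X(v,v')\cong X(vv')$. The universal homeomorphism $(b_0,b_1)\mapsto(b_1,Fb_0)$ of $\B\times\B$ restricts to a universal homeomorphism $X(v,v')\to X(v',v)$. By (M3),
\begin{equation}\label{shift}
M^c(X(v,v'))\cong M^c(X(v',v)).
\end{equation}
Let $s$ be a simple reflection. We record two consequences of (\ref{shift}).

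Suppose that $l(sws)=l(w)$. Then $M^c(X(w))\cong M^c(X(sws))$. Indeed, we may assume that $sws\neq w$. Then one of $sw$ and $ws$ is shorter than $w$, and after exchanging $w$ and $sws$ if necessary we have $l(sw)<l(w)$. Now apply (\ref{shift}) to $(s,sw)$.

Suppose that $l(sws)=l(w)-2$. Then $M^c(X(w))\cong M^c(X(sw,s))$. The endpoints of a gallery of type $(sw,s)$ lie in $O(sw)$ or in $O(sws)$. By Lemmas \ref{gallery} and \ref{pullback},
\[M^c(X(w))\in\ang{M^c(X(sw)),M^c(X(sws))}.\]

By \cite[Theorem 3.2.9]{GP}, one can pass from any $w$ to an element of minimal length in its conjugacy class by a sequence of conjugations by simple reflections, none of which increases the length. By induction on $l(w)$, we may thus assume that $w$ has minimal length in its class. In the symmetric group, such an element is a Coxeter element of $W_L$ for some standard Levi subgroup $L$. Then $X(w)$ is a finite disjoint union of copies of $X_L(w)$ by \cite[(1.17)]{LusztigCoxeter}, and $X_L(w)$ is a product of varieties attached to Coxeter elements of general linear groups.

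We are reduced to the case where $w$ is a Coxeter element of $W$. Any two Coxeter elements are related by length-preserving conjugations by simple reflections \cite[\S 3.1]{GP}. For one of them, $X(w)$ is the complement in $\P^{n-1}$ of the union of all $\F_q$-rational hyperplanes \cite[\S 2.2]{DL}. The complement of a finite union of hyperplanes is mixed Tate, by (M1) and induction on the number of hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By Proposition \ref{GLtate} and Lemma \ref{generate}, the Chow motive $M(\X(\bw))$ is mixed Tate. By Proposition \ref{factor}(b), it is a direct summand of a finite sum of motives $R\{j\}$. As in the proof of \cite[Lemma 6.1]{Scavia}, such sums form a category equivalent to that of finitely generated graded free $R$-modules, which is idempotent complete because $R$ is a principal ideal domain. Hence $M(\X(\bw))$ is itself a sum of motives $R\{j\}$. The remaining assertions follow, since they hold for each $R\{j\}$ and the cycle map is compatible with correspondences.
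\end{proof}

\begin{cor}\label{lineartype}
If $G$ is an $F$-simple adjoint group of linear type, then $H^*(\X(\bw),\Z_\ell)$ is torsion-free for every word $\bw$ and every $\ell\neq p$.
\end{cor}

\begin{proof}
Write $G=G_1\times\dots\times G_m$, where the $G_j$ are simple and $F(G_j)=G_{j+1}$, with indices modulo $m$. Let $\bw_j$ be the subword of $\bw$ formed by the letters that belong to $G_j$. A point of $\X(\bw)$ is a tuple $(\mathbf b_1,\dots,\mathbf b_m)$, where $\mathbf b_j$ is a weak gallery of type $\bw_j$ in $\B_{G_j}$, and $\mathbf b_{j+1}$ ends at the image under $F$ of the first term of $\mathbf b_j$.

Concatenating $\mathbf b_m,F\mathbf b_{m-1},\dots,F^{m-1}\mathbf b_1$ gives a bijective morphism from $\X(\bw)$ to the variety attached to $(G_m,F^m)$ and the word $\bw_mF(\bw_{m-1})\cdots F^{m-1}(\bw_1)$. A bijective morphism of projective $k$-varieties is a universal homeomorphism, so it induces an isomorphism in cohomology. The pair $(G_m,F^m)$ is the split group $\on{PGL}_n$ over $\F_{q^m}$, which has the same flag variety as $\on{GL}_n$. We conclude by Theorem \ref{linear}.
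\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{sec-criterion}

Recall that a simple $\kappa[G^F]$-module $S$ is \emph{cuspidal} if $S^{U^F}=0$ for the unipotent radical $U$ of every proper $F$-stable parabolic subgroup containing $B$. A block is \emph{unipotent} if it contains a unipotent character. We will use the fact that every composition factor of $H^*(\X(\bw),\kappa)$ lies in a unipotent block. This follows from \cite{BM} and \cite[\S\S 8--9]{BR}, applied to the strata of $\X(\bw)$. By the universal coefficient theorem, the same is true for the torsion submodule of $H^*(\X(\bw),\cO)$.

\begin{proof}[Proof of Theorem \ref{criterion}]
We take $R=\cO$. The varieties $\X(\bw)$ and the hypothesis depend only on $(G_{\on{ad}},F)$, so we may assume that $G$ is adjoint. Suppose that the torsion submodule $\cT$ of $H^*(\X(\bw),\cO)$ is non-zero, and let $S$ be a composition factor of $\cT$.

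Let $P=LU$ be minimal among the $F$-stable parabolic subgroups containing $B$ such that $S^{U^F}\neq0$, and let $S_0$ be a composition factor of the $\kappa[L^F]$-module $S^{U^F}=\varepsilon S$. Taking invariants under a $p$-group is exact, so $S_0$ is cuspidal by the minimality of $P$. Choose a primitive idempotent $e\in\cO[L^F]$ such that $eS_0\neq0$. For an $\cO[L^F]$-module $V$ of finite length, we have $eV\neq0$ if and only if $S_0$ is a composition factor of $V$. In particular $e\varepsilon\cT\neq0$, that is, the cohomology of the Chow motive $e\varepsilon M(\X(\bw))$ has torsion.

By Lemma \ref{generate} for $G$, Proposition \ref{restriction}, and Lemma \ref{generate} for $L$, we have
\[e\varepsilon M(\X(\bw))\in\ang{eM^c(X_L(v)):v\in W_L}=\ang{eM(\X_L(\bv)):\text{$\bv$ a word}}.\]
By Proposition \ref{factor}(b), $e\varepsilon M(\X(\bw))$ is a direct summand of a finite sum of motives $eM(\X_L(\bv))\{j\}$. Hence $eH^*(\X_L(\bv),\cO)$ has torsion for some $\bv$. In other words, $S_0$ is a composition factor of the torsion of $H^*(\X_L(\bv),\cO)$.

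Let $L_1,\dots,L_t$ be the $F$-simple factors of $L_{\on{ad}}$. Splitting $\bv$ into subwords $\bv_j$, we have
\[\X_L(\bv)=\X_{L_1}(\bv_1)\times\dots\times\X_{L_t}(\bv_t).\]
Since $G$ is adjoint, the center of $L$ is a torus. By Lang's theorem, the homomorphism $L^F\to\prod_jL_j^F$ is surjective, and $L^F$ acts on $\X_L(\bv)$ through it. Thus $S_0=S_1\otimes\dots\otimes S_t$, where $S_j$ is a cuspidal simple $\kappa[L_j^F]$-module. Choose primitive idempotents $e_j\in\cO[L_j^F]$ with $e_jS_j\neq0$. Then
\[(e_1\otimes\dots\otimes e_t)H^*(\X_L(\bv),\cO)\]
has torsion. By the K\"unneth formula, so does $e_jH^*(\X_{L_j}(\bv_j),\cO)$ for some $j$.

For this $j$, the cuspidal module $S_j$ is a composition factor of the torsion of $H^*(\X_{L_j}(\bv_j),\cO)$, so it lies in a unipotent block. By Corollary \ref{lineartype}, $L_j$ is not of linear type. Our hypothesis now says that $S_j$ is projective, so its block has trivial defect group. This contradicts Theorem \ref{exponent}(b) for $L_j$.
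\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
We check the hypothesis of Theorem \ref{criterion}. Let $H$ be a factor as in that theorem. In case (a), $H^F$ is the quotient of some $\on{GU}_m(q)$ by its center. In case (b), it is the quotient by the center of $\on{CSp}_{2m}(q)$ or $\on{SO}_{2m+1}(q)$ with $q$ odd, or of $\on{Sp}_{2m}(q)$ with $q$ even.

Our assumption means that $\ell$ is a linear prime for these groups. At a linear prime, every cuspidal simple module in a unipotent block of one of these groups is the reduction of an ordinary cuspidal unipotent character $\rho$; see \cite[\S 4]{GHM} and \cite{GH}. The character $\rho$ is trivial on the center. By the degree formulas for cuspidal unipotent characters \cite[\S 13.7]{Carter}, every prime divisor of $|H^F|/\rho(1)$ divides $2p$ or some $q^i+1$ with $i\geq1$, where $i$ is odd in case (a). By assumption, $\ell$ is not such a prime. Therefore $\rho$ has $\ell$-defect zero as a character of $H^F$, and its reduction is projective.
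\end{proof}

We end with the extension to partial flag varieties. The parabolic subgroup in the statement need not be $F$-stable.

\begin{cor}\label{parabolic}
Let $Q\supseteq B$ be a parabolic subgroup, and let $Y\subseteq G/Q$ be a smooth closed subvariety whose preimage in $\B$ is a union of varieties $X(w)$. For every $\ell\neq p$, the torsion of $H^*(Y,\Z_\ell)$ is killed by $|G^F|$, and it is zero under the hypothesis of Theorem \ref{criterion}. If $G$ is the split group $\on{GL}_n$, the conclusions of Theorem \ref{linear} hold for $Y$.
\end{cor}

\begin{proof}
Take $R=\Z[1/p]$. The preimage $\widetilde Y$ of $Y$ is smooth and projective, and it is stratified by varieties $X(w)$. By Lemma \ref{generate} and Proposition \ref{factor}(b), $M(\widetilde Y)$ is a direct summand of a finite sum of motives $M(\X(\bw))\{j\}$. The morphism $\widetilde Y\to Y$ is Zariski-locally trivial, so it has a section over a dense open subset of $Y$. The closure of the graph of this section is a correspondence which splits $M(\widetilde Y)\to M(Y)$. Thus $M(Y)$ is also a direct summand of such a sum, and the assertions follow from Theorems \ref{exponent}, \ref{linear} and \ref{criterion}.
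\end{proof}

\end{document}
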